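# Separation over Multiple Access Channels with Receiver Side Information: The Exact Source Condition and the Worst-Case Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossless transmission of correlated sources over a multiple access channel (MAC) with receiver side information is studied. Gündüz, Erkip, Goldsmith and Poor showed that source-channel separation is optimal over every MAC if the sources are independent, or independent given the side information. We determine all source distributions with this property. It holds if and only if, for each transmitter, some variable that makes the sources conditionally independent is noisier than the side information, both unconditionally and given that transmitter's source. Otherwise separation fails on some MAC at every prescribed source-channel rate. For every source distribution we also find the exact worst-case ratio, over all MACs, of the optimal rate to the rate of separation. For symmetric sources without side information it equals $1-C(S_1;S_2)/H(S_1,S_2)$, where $C$ is Wyner's common information. The criterion and the worst-case ratio are obtained for compound MACs with any number of transmitters and receivers.

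## I. Introduction

Over a point-to-point channel, nothing is lost by compressing a source first and protecting the resulting bits afterwards. Over a MAC this is false. Correlated sources allow the transmitters to produce correlated channel inputs, and compression destroys that correlation [2].

Side information at the receiver can restore the optimality of separation. Gündüz, Erkip, Goldsmith and Poor [1, Theorem 5.2] proved that separation is optimal over every MAC when the sources $S_1,S_2$ and the side information $W$ form a Markov chain $S_1-W-S_2$. They proved the same for independent sources and arbitrary $W$ [1, Theorem 5.3]. Both hypotheses concern the sources alone, and both can be destroyed by an arbitrarily small perturbation. Three questions arise.

1. For exactly which distributions of $(S_1,S_2,W)$ is separation optimal over every MAC?
2. For any other distribution, how much can separation lose?
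3. What happens with more transmitters, and with several receivers holding different side information?

We answer all three, for arbitrary finite-alphabet sources.

- We give a necessary and sufficient condition for separation to be optimal over every MAC (Theorem 5.1). It remains necessary when the number of channel uses per source sample is fixed in advance, for instance at one.
- We find the exact worst-case loss for every source distribution (Theorem 5.2). Without side information, this gives an operational meaning to Wyner's common information.
- We evaluate the condition for erased side information. For the three-point source of [2], separation is optimal over every MAC exactly when the erasure probability is at most $1/3$. Neither theorem of [1] applies at any positive erasure probability.
- We prove both theorems for the compound MAC with $K$ transmitters and $L$ receivers (Theorems 6.1 and 6.2).

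Section II reviews prior work, Section III collects the tools, and Section IV gives the model. Section V treats the two-user MAC and its examples. Section VI proves the general theorems. Conclusions and appendices follow.

## II. Prior Work

The sufficient conditions of Cover, El Gamal and Salehi [2] for the MAC with correlated sources are not necessary [3]. Separation is known to be optimal for special channels, such as networks of independent links [4], and for the special sources of [1]. For receivers with different side information, the appropriate benchmark is the operational separation of Tuncel [5], which was applied to the compound MAC in [1, Section VI].

Necessary conditions for transmission were given by Kang and Ulukus [6], Lapidoth and Wigger [7], and Güler, Gündüz and Yener [8]. The last two papers are the closest to our converse, since they use a variable that makes the sources conditionally independent, as in Wyner's common information [9]. In [8] this variable is revealed to the terminals, so that a separation theorem applies. Further separation results are proved there for observations shared by the encoders. We instead exchange the side information for such a variable, one letter at a time. We then construct channels showing that the resulting bound on the loss cannot be improved.

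Several ingredients have earlier sources. The less noisy order is due to Körner and Marton [10]. We use its version for a fixed source distribution [11], [12]. The letter-by-letter exchange is a form of the Csiszár–Körner sum identity [13]. Differences of the form $I(U;V)-I(U;W)$, and the idea of sending $U$ before binning the source, come from secure source coding [14], [15]. Channels that erase unwanted input pairs were used in [16] to exhibit large gains from encoder cooperation. Lemma 3.3 is a variant of the wringing technique of Dueck and Ahlswede [17], [18], carried out by conditioning on random coordinates as in [19].

## III. Preliminaries

### A. Notation

Write $[K]=\{1,\dots,K\}$. The source vector $S=(S_1,\dots,S_K)$ has probability mass function (pmf) $P_S$ on a finite product alphabet $\mathcal S$, and $S_A=(S_k)_{k\in A}$. Time indices are in parentheses, so $S^m=(S(1),\dots,S(m))$. The binary entropy function is $h_b$, and logarithms are binary unless written $\ln$.

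Each auxiliary variable is specified by a channel from $S$. Auxiliary variables denoted by $U$, those denoted by $V$, and the side information are conditionally independent given $S$.

A *test variable* $U$ is an auxiliary variable with a finite alphabet. Its channel is extended arbitrarily outside the support of $P_S$.

A *Wyner variable* $V$ is an auxiliary variable, not necessarily finite, given which $S_1,\dots,S_K$ are independent. Only the law of its posterior $\pi_V=P_{S|V}$ will matter. We therefore identify the set $\mathcal V$ of Wyner variables with the set of probability measures on product pmfs that have mean $P_S$. This set is convex and weakly compact, and it contains $V=S$.

Let $F_{U,A}(\pi)$ be the value of $I(S;U|S_A)$ when $S\sim\pi$ and $P_{U|S}$ is held fixed. Then

$$
I(S;U|S_A)-I(U;V|S_A)=I(S;U|S_A,V)=\mathbb E\,F_{U,A}(\pi_V). \tag{1}
$$

Hence $I(U;V|S_A)$ is affine and continuous on $\mathcal V$.

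### B. Comparison of Side Information

**Definition 3.1.** We write $W\succeq_A V$ if $I(U;V|S_A)\le I(U;W|S_A)$ for every test variable $U$.

For a pmf $P'\ll P_S$, let $P'_V$ and $P'_W$ denote the laws of $V$ and $W$ when $S\sim P'$.

**Lemma 3.1.** *We have $W\succeq_A V$ if and only if*

$$
D(P'_V\|P^a_V)\le D(P'_W\|P^a_W) \tag{2}
$$

*for every conditional pmf $P^a=P_{S|S_A=a}$ and every $P'\ll P^a$. If $W\succeq_\emptyset V$, then with $\varphi(x)=x\ln x$,*

$$
\mathbb E\,\varphi(\mathbb E[f|V])\le \mathbb E\,\varphi(\mathbb E[f|W]),\qquad 
\operatorname{Var}\mathbb E[g|V]\le\operatorname{Var}\mathbb E[g|W] \tag{3}
$$

*for all functions $f\ge0$ and $g$ of $S$.*

*Proof.* Averaging (2) over the values of $(U,S_A)$ gives $W\succeq_AV$.

Conversely, let $U$ be binary, with $\Pr\{U=1|S=s\}=\delta P'(s)/P^a(s)$ on the support of $P^a$ and zero elsewhere. Given $S_A=a$ and $U=0$, the pmf of $S$ has divergence $O(\delta^2)$ from $P^a$. By data processing, for $Z\in\{V,W\}$,

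$$I(U;Z|S_A)=\Pr\{S_A=a\}\,\delta\, D(P'_Z\|P^a_Z)+O(\delta^2).$$

Letting $\delta\to0$ gives (2).

The first inequality in (3) is (2) with $P'$ proportional to $fP_S$. The second follows by expanding the first at $f=1+\delta g$. ∎

### C. Approximation and Wringing

The next two lemmas are proved in Appendix A.

**Lemma 3.2.** *Let $\sigma=\sum_k|\mathcal S_k|$, let $N\ge2\sigma$ be an integer, and put $\omega(\delta)=\delta\log|\mathcal S|+h_b(\delta)$. For each $V\in\mathcal V$ there is a finite $V'\in\mathcal V$, whose posteriors are products of pmfs with entries in $N^{-1}\mathbb Z$, such that*

$$|I(U;V|S_A)-I(U;V'|S_A)|\le\omega(\sigma/N)\quad\text{for all }U\text{ and }A.$$

Call $s^r$ *typical* if it has positive probability under $P_S^r$ and its type is within $r^{-1/3}$ of $P_S$ in every entry. The probability of the typical set tends to one.

**Lemma 3.3.** *Fix finitely many test variables $U_j$, sets $A_j$ and numbers $\mu_j\ge0$. For infinitely many $r$, let $\tilde S_1^r,\dots,\tilde S_K^r$ be independent random words, and let $\mathcal T_r$ be a set of typical sequences with $\Pr\{\tilde S^r\in\mathcal T_r\}\ge1/r$. Let $\hat S^r$ have the law of $\tilde S^r$ conditioned on $\mathcal T_r$, and generate $U_j^r$ memorylessly from $\hat S^r$. Then*

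$$
\limsup_{r}\frac1r\sum_j\mu_jI(\hat S^r;U_j^r|\hat S^r_{A_j})\le\max_{V\in\mathcal V}\sum_j\mu_jI(S;U_j|S_{A_j},V).
$$

We also use three published results.

- **Slepian–Wolf [20].** For i.i.d. finite pairs $(E,E')$ and $\epsilon>0$, there are functions of $E^r$ with at most $2^{r(H(E|E')+\epsilon)}$ values from which, together with $E'^r$, the word $E^r$ is recovered with vanishing error probability.
- **Minimax [21].** If $\mathcal G$ is a convex family of continuous affine functions on a compact convex set, then $\min_x\sup_{g\in\mathcal G}g(x)=\sup_{g\in\mathcal G}\min_xg(x)$.
- **Ahlswede–Gács [22].** If finite variables $S,V$ have no nonconstant common function, there is $\tau<1$ such that $D(P'_V\|P_V)\le\tau D(P'\|P_S)$ for all $P'\ll P_S$.

## IV. System Model

There are $K$ transmitters and $L$ receivers. The tuples $(S,W_1,\dots,W_L)$ are i.i.d. over time and have finite alphabets. Transmitter $k$ maps $S_k^m$ to an input $X_k^n$ of a finite-alphabet memoryless channel $\Gamma=p(y_1,\dots,y_L|x_1,\dots,x_K)$. Receiver $\ell$ must recover all of $S^m$ from $(Y_\ell^n,W_\ell^m)$. Put

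$$h_{\ell,A}=H(S|S_A,W_\ell),\qquad A\subseteq[K].$$

We exclude the trivial case in which all these entropies vanish.

**Definition 4.1.** The *optimal rate* $b^*(\Gamma)$ is the infimum of the $b$ for which there are codes with $m\to\infty$, $n\le bm$ and vanishing error probability at every receiver. The *separation rate* $b_s(\Gamma)$ is the infimum of the $b$ for which

$$
h_{\ell,A}\le b\,I(X;Y_\ell|X_A,Q)\qquad\text{for all }\ell,A \tag{4}
$$

for some finite $Q$ given which $X_1,\dots,X_K$ are independent.

For $L=1$, condition (4) says that the Slepian–Wolf region meets $b$ times the capacity region, by the polymatroid intersection property in [4]. This is the informational separation of [1]. For $K=L=2$, it is the operational separation condition of [1, Theorem 6.2].

**Lemma 4.1.** $b^*\le b_s$.

*Proof.* This is the argument of [5], [1]. For $b>b_s$, choose the inputs so that (4) is strict whenever $h_{\ell,A}>0$. Draw $Q^n$, and give every $s_k^m$ an independent codeword drawn from $p(x_k|q)$.

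Receiver $\ell$ looks for a source word that is strongly typical with $W_\ell^m$ and whose codewords are typical with $(Q^n,Y_\ell^n)$. Consider the wrong candidates that agree with the true word exactly at the transmitters in $A$. At most $2^{m(h_{\ell,A}+\epsilon)}$ pass the first test, and none do if $h_{\ell,A}=0$. Each passes the second with probability at most $2^{-n(I(X;Y_\ell|X_A,Q)-\epsilon)}$. The union bound completes the proof. ∎

If $b_s=\infty$, then testing uniform inputs in (4) shows that some $Y_\ell$ depends only on $X_A$, although $h_{\ell,A}>0$. Then $b^*=\infty$ too. We omit such channels.

**Definition 4.2.** The *worst-case efficiency of separation* for the given sources and side information is

$$\eta=\inf_\Gamma\frac{b^*(\Gamma)}{b_s(\Gamma)}.$$

Thus separation is optimal over every channel if and only if $\eta=1$.

## V. Multiple Access Channel

In this section $K=2$, $L=1$ and $W=W_1$. The first two theorems are the special cases of Theorems 6.2 and 6.1, respectively, which are proved in Section VI.

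**Theorem 5.1.** *Separation is optimal over every MAC if and only if, for each $k\in\{1,2\}$, there is a variable $V$ with $S_1-V-S_2$ such that*

$$
I(U;V)\le I(U;W)\quad\text{and}\quad I(U;V|S_k)\le I(U;W|S_k) \tag{5}
$$

*for every test variable $U$. If this condition fails, then for every $b>0$ there is a MAC with $b^*<b<b_s$.*

The variable $V$ may depend on $k$. Taking $V$ to be a copy of $W$ gives [1, Theorem 5.2], and taking $V$ constant gives [1, Theorem 5.3].

**Theorem 5.2.** *For every distribution of $(S_1,S_2,W)$,*

$$
\eta=1-\sup_{k\in\{1,2\},\ 0\le\theta<1}\ \frac{\Delta_k(\theta)}{(1-\theta)H(S|W)+\theta H(S|S_k,W)},
$$

*where, with the supremum taken over test variables $(U,U')$,*

$$
\Delta_k(\theta)=\min_{V\in\mathcal V}\sup_{(U,U')}\Big\{(1-\theta)\big[I(U;V)-I(U;W)\big]+\theta\big[I(U,U';V|S_k)-I(U,U';W|S_k)\big]\Big\}.
$$

Let $C(S_1;S_2)=\min_{V\in\mathcal V}I(S;V)$ be Wyner's common information.

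**Corollary 5.3.** *Without side information,*

$$
\eta=\inf_{k,\theta}\ \max_{V\in\mathcal V}\ \frac{(1-\theta)H(S_k|V)+H(S_{3-k}|V)}{(1-\theta)H(S_k)+H(S_{3-k}|S_k)}\ \le\ 1-\frac{C(S_1;S_2)}{H(S_1,S_2)}. \tag{6}
$$

*Equality holds if $P_S$ is symmetric. Separation is optimal over every MAC if and only if the sources are independent.*

*Proof.* For constant $W$, the choice $U=S$ is optimal by data processing. This gives the formula, and $\theta=0$ gives the inequality.

If $P_S$ is symmetric, mix a minimizer of $I(S;V)$ with its mirror image. Both $H(S_k|V)$ then equal $(H(S)-C)/2$. The numerator in (6) becomes $(2-\theta)(H(S)-C)/2$, while the denominator is at most $(2-\theta)H(S)/2$. This proves equality.

The last claim follows from $C\ge I(S_1;S_2)$ and Theorem 5.1. ∎

We now turn to examples. The *three-point source* of [2] is uniform on $\{00,01,11\}$, so $T=S_1+S_2-1$ is uniform on $\{-1,0,1\}$. A product pmf on this support cannot give positive mass to both $T=1$ and $T=-1$. Hence every Wyner variable satisfies

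$$H(S|V)=\mathbb E\,h_b(\Pr\{T=0|V\})\le h_b(1/3).$$

Equality holds for the Wyner variable $V_0$ that equals $T$ when $T\ne0$ and is a fair random sign when $T=0$. The source is symmetric after complementing $S_2$. Without side information, therefore,

$$\eta=h_b(1/3)/\log3\approx0.579.$$

In the worst case, separation needs about $1.73$ times the optimal number of channel uses. On the adder channel of [2] the factor is about $1.06$.

**Proposition 5.4.** *Let $W$ be the output of an erasure channel with input $S$ and erasure probability $\beta>0$.*

1. *For the three-point source, separation is optimal over every MAC if and only if $\beta\le1/3$.*
2. *For uniform binary sources with $\Pr\{S_1\ne S_2\}=p\le1/2$, it is optimal over every MAC if and only if $\beta\le p/(1-p)$.*
3. *For any sources, it is optimal over every MAC for some $\beta>0$ if and only if $S_1$ and $S_2$ have no nonconstant common function.*

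*Proof.* Throughout, $I(U;W|S_A)=(1-\beta)I(U;S|S_A)$.

1) Every Wyner variable has $\mathbb E\big|\mathbb E[T|V]\big|=\mathbb E|T|=2/3$. By (3), condition (5) requires $4/9\le(1-\beta)\cdot2/3$, that is, $\beta\le1/3$.

For sufficiency take $V=V_0$. Given $S_k$, either $S$ is determined, or $T$ has two possible values and $V_0$ is the output of a Z-channel with parameter $1/2$. This channel is a degraded version of an erasure channel with erasure probability $1/2$. Hence $I(U;V_0|S_k)\le\frac12I(U;S|S_k)$.

For the unconditional inequality, we claim that

$$
\Big(\frac{1+2\cosh3x}{3}\Big)^2\le\cosh^32x. \tag{7}
$$

Indeed, $36$ times the right side minus the left side equals

$$\cosh6x+27\cosh2x-16\cosh3x-12.$$

The constant and quadratic Taylor coefficients vanish. The others are positive, because $36^j\ge16\cdot9^j$ for $j\ge2$.

Under any $P'$, the variables $T$ and $V_0$ have the same mean $t$. In nats, the variational formula for divergence and (7) give

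$$
\tfrac23D(P'\|P_S)\ge\sup_x\Big\{2xt-\tfrac23\ln\frac{1+2\cosh3x}3\Big\}\ge\sup_x\{2xt-\ln\cosh2x\}=D(P'_{V_0}\|P_{V_0}).
$$

Thus (5) holds for $\beta\le1/3$.

2) Use the alphabet $\{\pm1\}$ and put $\rho=1-2p$. For $a_k=\mathbb E[S_k|V]$ we have $\mathbb E\,a_1a_2=\rho$. Applying (3) to $g=S_1+S_2$ gives

$$4\rho\le\mathbb E(a_1+a_2)^2\le2(1-\beta)(1+\rho),$$

which is $\beta\le p/(1-p)$.

Conversely, let $V$ be an erasure whenever $S_1\ne S_2$, and with probability $p/(1-p)$ when $S_1=S_2$. Otherwise let $V=S$. Given an erasure, $S$ is uniform, so $V\in\mathcal V$. Every letter is erased with probability at least $\beta$, so $V$ is a degraded version of $W$. This gives (5).

3) A common function $U$ of $S_1$ and $S_2$ is independent of itself given $V$, and so is determined by $V$. Then (5) gives $H(U)\le(1-\beta)H(U)$, so $U$ is constant.

Conversely, suppose there is no nonconstant common function. Take $V=(J,S_J)$, with $J$ uniform on $\{1,2\}$ and independent of $S$. Then $S$ and $V$ have no nonconstant common function either. By [22], $I(U;V)\le\tau I(U;S)$ for some $\tau<1$. Also $I(U;V|S_k)=\frac12I(U;S|S_k)$. Any $\beta\le\min\{1-\tau,1/2\}$ works. ∎

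For the three-point source, every Wyner variable distinguishes $00$ from $11$ without error, whereas $W$ does not. So no Wyner variable can be simulated from $W$, and part 1 cannot be obtained by letting the receiver generate one.

**Remark 5.1.** The second inequality in (5) cannot be omitted, even for binary $S_1,S_2,W$. Also, the alphabet of $V$ in (5) cannot be bounded in terms of the source alphabets alone. Appendix C gives an example of each.

## VI. Compound MAC with Correlated Sources

Now let $K$ and $L$ be arbitrary. An *ordering* assigns to each receiver $\ell$ an order of the transmitters. Let $A_{\ell j}$ be the first $j$ transmitters in that order, for $0\le j<K$.

A *weight* $\mu$ consists of an ordering and numbers $\mu_{\ell j}\ge0$, whose sum is denoted by $|\mu|$. Define

$$
h(\mu)=\sum_{\ell,j}\mu_{\ell j}h_{\ell,A_{\ell j}},\qquad
C_\Gamma(\mu)=\max_{p(x_1)\cdots p(x_K)}\sum_{\ell,j}\mu_{\ell j}I(X;Y_\ell|X_{A_{\ell j}}).
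$$

A *test system* $\mathbf U=(U_{\ell j})$ is a family of test variables in which $U_{\ell,j-1}$ is a function of $U_{\ell j}$. Put

$$
G_\mu(\mathbf U,V)=\sum_{\ell,j}\mu_{\ell j}\big[I(U_{\ell j};V|S_{A_{\ell j}})-I(U_{\ell j};W_\ell|S_{A_{\ell j}})\big],
$$

$$
\Delta(\mu)=\min_{V\in\mathcal V}\sup_{\mathbf U}G_\mu(\mathbf U,V).
$$

The functions $G_\mu(\mathbf U,\cdot)$ are continuous and affine by (1). They form a convex family, since an independent time-sharing label can be included in every $U_{\ell j}$. So the minimum is attained, and

$$
\Delta(\mu)=\sup_{\mathbf U}\min_{V\in\mathcal V}G_\mu(\mathbf U,V). \tag{8}
$$

Applying the first equality of (1) to $V$ and to $W_\ell$ gives

$$
h(\mu)-G_\mu(\mathbf U,V)=\sum_{\ell,j}\mu_{\ell j}\big[I(S;U_{\ell j}|S_{A_{\ell j}},V)+H(S|S_{A_{\ell j}},W_\ell,U_{\ell j})\big]. \tag{9}
$$

Constant test variables give $G_\mu=0$. Together with (9), this shows that $0\le\Delta(\mu)\le h(\mu)$.

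**Theorem 6.1.** *For arbitrary sources and side information,*

$$\eta=1-\sup_{\mu:\,h(\mu)>0}\frac{\Delta(\mu)}{h(\mu)}.$$

**Theorem 6.2.** *Separation is optimal over every compound MAC if and only if, for every ordering, there is $V\in\mathcal V$ such that*

$$
W_\ell\succeq_{A_{\ell j}}V\qquad\text{for all }\ell,j. \tag{10}
$$

*If this condition fails, then for every $b>0$ there is a channel with $b^*<b<b_s$.*

The sources in [1, Theorems 6.3 and 6.5] satisfy (10), with $V$ constant and with $V$ a copy of the common side information, respectively.

Before proving the theorems we establish four lemmas. The first is a duality statement, proved in Appendix B.

**Lemma 6.3.** $b_s(\Gamma)=\sup_{\mu:\,h(\mu)>0}h(\mu)/C_\Gamma(\mu)$.

The next lemma constructs channels that convey nearly everything when driven by the sources, but have a small capacity for independent inputs.

**Lemma 6.4.** *Let $\kappa>h(\mu)-\Delta(\mu)$. There are channels $\Gamma_r$, with input alphabets $\mathcal S_k^r$ and outputs $Z_\ell$, such that:*

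1. *when the input is $S^r$, we have $H(S^r|Z_\ell,W_\ell^r)=o(r)$ for every $\ell$;*
2. *$C_{\Gamma_r}(\mu)\le r\kappa$ for all large $r$.*

*Proof.* By (8), there are a test system $\mathbf U$ and $\epsilon>0$ with

$$
\max_{V\in\mathcal V}\big[h(\mu)-G_\mu(\mathbf U,V)\big]+2K\epsilon|\mu|<\kappa. \tag{11}
$$

*Code generation.* Fix a receiver and suppress its index. Number the transmitters so that $A_j=[j]$, and form the list

$$(E_1,\dots,E_{2K})=(U_0,S_1,U_1,S_2,\dots,U_{K-1},S_K).$$

By the Slepian–Wolf theorem, there are functions $M_t$ of $E_t^r$, each with at most

$$2^{r(H(E_t|E_1,\dots,E_{t-1},W)+\epsilon)}$$

values, that permit successive decoding. That is, $(S^r,U_{K-1}^r)$ is recovered from $M=(M_1,\dots,M_{2K})$ and $W^r$ with vanishing error probability.

Do this for every receiver, and let $\epsilon_r\to0$ be a positive upper bound on the sum of the error probabilities. Let $\mathcal T_r$ consist of the typical $s^r$ for which every receiver has conditional error probability at most $\sqrt{\epsilon_r}$ given $S^r=s^r$. Markov's inequality gives $\Pr\{S^r\in\mathcal T_r\}\to1$.

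Given $S^r=s^r$, the word $W^r$ is independent of $(U_{K-1}^r,M)$. Fano's inequality therefore gives

$$
H(U_{K-1}^r|M,S^r=s^r)=o(r)\quad\text{uniformly on }\mathcal T_r. \tag{12}
$$

*The channel.* If the joint input $s^r$ is outside $\mathcal T_r$, all receivers get an erasure. Otherwise, for each receiver, the channel draws $U_{K-1}^r$ memorylessly from $s^r$ and outputs the corresponding $M$. Property 1 follows from Fano's inequality.

*The capacity.* Let $\tilde S^r$ be a product input attaining $C_{\Gamma_r}(\mu)$, and let $\alpha=\Pr\{\tilde S^r\in\mathcal T_r\}$. If $\alpha=0$, the capacity is zero. Otherwise let $\hat S^r$ be $\tilde S^r$ conditioned on $\mathcal T_r$. Conditioning on the erasure indicator gives, for $A=A_j$,

$$
I(\tilde S^r;Z|\tilde S_A^r)\le1+\alpha I(\hat S^r;M|\hat S_A^r). \tag{13}
$$

For those $r$ with $\alpha<1/r$, the right side is at most $1+\log|\mathcal S|$. Property 2 then holds for large $r$, because $\kappa>0$.

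Consider the remaining $r$. The components $M_1,\dots,M_{2j+1}$ are functions of $(\hat S_A^r,U_j^r)$. Counting the values of the other components and using the chain rule,

$$
\begin{aligned}
H(M|\hat S_A^r,U_j^r)&\le r\big[H(S,U_{K-1}|S_A,U_j,W)+2K\epsilon\big]\\
&=r\big[H(S|S_A,U_j,W)+H(U_{K-1}|S,U_j)+2K\epsilon\big].
\end{aligned}
$$

On the other hand, typicality and (12) give

$$
\begin{aligned}
H(M|\hat S^r,U_j^r)&\ge H(U_{K-1}^r|\hat S^r,U_j^r)-H(U_{K-1}^r|M,\hat S^r)\\
&=rH(U_{K-1}|S,U_j)-o(r).
\end{aligned}
$$

The difference of the two left sides is $I(\hat S^r;M|\hat S_A^r,U_j^r)$. Consequently,

$$
I(\hat S^r;M|\hat S_A^r)\le I(\hat S^r;U_j^r|\hat S_A^r)+rH(S|S_A,U_j,W)+2K\epsilon r+o(r).
$$

Insert this in (13), use $\alpha\le1$, and sum with the weights $\mu_{\ell j}$. By Lemma 3.3 and (9), $\limsup C_{\Gamma_r}(\mu)/r$ is at most the left side of (11). ∎

The uncertainty that remains can be removed by parallel links.

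**Lemma 6.5.** *Fix a weight $\mu$ and a channel $\Gamma$ with input alphabets $\mathcal S_k^r$. Send the same block $S^r$ in $d$ uses of $\Gamma$, and put*

$$h'_{\ell,A}=H(S^r|S_A^r,W_\ell^r,Z_\ell^d),\qquad h'(\mu)=\sum_{\ell,j}\mu_{\ell j}h'_{\ell,A_{\ell j}}.$$

*Then there is a channel $\Gamma'$ with $b_s(\Gamma')<\infty$ such that*

$$
b^*(\Gamma')\le\frac dr,\qquad b_s(\Gamma')\ge\frac{d\,h(\mu)}{d\,C_\Gamma(\mu)+h'(\mu)+K|\mu|}.
$$

*Proof.* Let $B_{\ell k}$ be the set of transmitters preceding $k$ in the order of receiver $\ell$. Put

$$R_{\ell k}=H(S_k^r|S^r_{B_{\ell k}},W_\ell^r,Z_\ell^d).$$

The chain rule gives $\sum_{k\notin A}R_{\ell k}\ge h'_{\ell,A}$ for all $A$, with equality for $A=A_{\ell j}$.

Give transmitter $k$ an additional input from a sufficiently large alphabet. This input reaches receiver $\ell$ through an independent erasure channel of capacity $(R_{\ell k}+1)/d$. Let $\Gamma'$ consist of $\Gamma$ in parallel with these links. All links have positive capacity, so $b_s(\Gamma')<\infty$.

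Send each source block $d$ times over $\Gamma$. Apply Lemma 4.1 to the links, with source letter $S^r$, side information $(W_\ell^r,Z_\ell^d)$ and uniform inputs. Fewer than $d$ uses per block suffice. Hence $b^*(\Gamma')\le d/r$.

Conditional mutual information is subadditive over parallel channels, so

$$dC_{\Gamma'}(\mu)\le dC_\Gamma(\mu)+h'(\mu)+K|\mu|.$$

Lemma 6.3 completes the proof. ∎

The last lemma is the converse. It applies to every channel.

**Lemma 6.6.** $b^*(\Gamma)\,C_\Gamma(\mu)\ge h(\mu)-\Delta(\mu)$.

*Proof.* Take codes with vanishing error probability and a finite $V\in\mathcal V$. Generate $V^m$ memorylessly from $S^m$.

Fix $\ell,j$, and write $Y=Y_\ell^n$, $W=W_\ell$ and $A=A_{\ell j}$. The Markov chain $Y-S^m-(V^m,W^m)$ and Fano's inequality give

$$
\begin{aligned}
I(S^m;Y|S_A^m,V^m)&=I(S^m;Y|S_A^m,W^m)-D_{\ell j}\\
&\ge mh_{\ell,A}-o(m)-D_{\ell j},
\end{aligned} \tag{14}
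$$

where $D_{\ell j}=I(Y;V^m|S_A^m)-I(Y;W^m|S_A^m)$.

Let $V(<i)$ and $W(>i)$ denote the letters before and after time $i$, respectively. Define

$$
U_{\ell j}^{(i)}=\big(Y,\ V(<i),\ W(>i),\ (S_A(i'))_{i'\ne i}\big).
$$

Exchanging $W$ for $V$ one letter at a time,

$$
\begin{aligned}
D_{\ell j}&=\sum_{i=1}^m\big[I(Y;V(i)|V(<i),W(>i),S_A^m)-I(Y;W(i)|V(<i),W(>i),S_A^m)\big]\\
&=\sum_{i=1}^m\big[I(U_{\ell j}^{(i)};V(i)|S_A(i))-I(U_{\ell j}^{(i)};W(i)|S_A(i))\big].
\end{aligned}
$$

The first equality telescopes. The second uses the independence of the letters at different times.

We have the Markov chain $U_{\ell j}^{(i)}-S(i)-(V(i),W(i))$. Moreover, $U^{(i)}_{\ell,j-1}$ is a function of $U^{(i)}_{\ell j}$, because the sets $A_{\ell j}$ are nested. For each $i$ these variables therefore define a test system, and

$$
\sum_{\ell,j}\mu_{\ell j}D_{\ell j}\le m\sup_{\mathbf U}G_\mu(\mathbf U,V). \tag{15}
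$$

Since the channel is memoryless, the left side of (14) is at most

$$\sum_{t=1}^nI(X(t);Y_\ell(t)|X_A(t),V^m).$$

Given $V^m$, the source words are independent, and so are the channel inputs. The weighted sum of these bounds is thus at most $nC_\Gamma(\mu)$. With (14) and (15),

$$b^*C_\Gamma(\mu)\ge h(\mu)-\sup_{\mathbf U}G_\mu(\mathbf U,V).$$

By Lemma 3.2, finite $V$ approach the minimum defining $\Delta(\mu)$. ∎

*Proof of Theorem 6.1.* Let $\eta_0$ denote the claimed value.

We first construct the extremal channels. Fix $\mu$ with $h(\mu)>0$, and $\kappa>h(\mu)-\Delta(\mu)$. Apply Lemma 6.5 with $d=1$ to the channel $\Gamma_r$ of Lemma 6.4. Here $h'(\mu)=o(r)$, so the resulting channel satisfies

$$
\frac{b^*}{b_s}\le\frac{r\kappa+o(r)}{r\,h(\mu)}.
$$

Letting $r\to\infty$ and optimizing over $\kappa$ and $\mu$ gives $\eta\le\eta_0$.

Conversely, for any channel and any $\mu$ with $h(\mu)>0$, Lemma 6.6 gives $b^*\ge\eta_0h(\mu)/C_\Gamma(\mu)$. Taking the supremum and using Lemma 6.3 gives $b^*\ge\eta_0b_s$. ∎

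*Proof of Theorem 6.2.* If (10) can be satisfied for every ordering, then $\Delta(\mu)=0$ for all $\mu$. Hence $\eta=1$.

Conversely, suppose $\eta=1$ and fix an ordering. For $0<\theta<1$, take $\mu_{\ell j}=\theta^j$. By Theorem 6.1, there is $V_\theta\in\mathcal V$ with $G_\mu(\mathbf U,V_\theta)\le0$ for all $\mathbf U$. Let $V$ be a limit point of $V_\theta$ as $\theta\to0$.

Given $\ell$, $j$ and a test variable $U$, put $U_{\ell i}=U$ for $i\ge j$, and make all other members of the test system constant. Dividing by $\theta^j$ gives

$$
I(U;V_\theta|S_{A_{\ell j}})-I(U;W_\ell|S_{A_{\ell j}})\le K\theta\log|\mathcal S|.
$$

By continuity, $V$ satisfies (10).

Finally, suppose $\eta<1$ and fix $b>0$. Choose $\mu$ and $\kappa$ with $h(\mu)-\Delta(\mu)<\kappa<h(\mu)$. Then choose $\delta>0$ so small that

$$\gamma:=e^{-\delta}+\delta\kappa/h(\mu)<1.$$

For large $r$, put $d=\lceil br\rceil-1$. Let $\Gamma$ be $\Gamma_r$ with its outputs replaced by a new blank symbol with probability $1-\delta/d$, independently of the inputs. Then

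$$dC_\Gamma(\mu)=\delta C_{\Gamma_r}(\mu)\le\delta r\kappa.$$

All $d$ repetitions of a block are blank with probability at most $e^{-\delta}$. If one is not blank, property 1 of Lemma 6.4 applies. Hence $h'(\mu)\le e^{-\delta}rh(\mu)+o(r)$.

Lemma 6.5 now gives a channel with $b^*\le d/r<b$ and $b_s\ge b/\gamma-o(1)$. The latter exceeds $b$ for large $r$. ∎

**Remark 6.1.** The value of $\eta$ can be approximated to any prescribed accuracy by a finite-dimensional optimization.

By (9), weights attached to $h_{\ell,A}=0$ may be set to zero. The normalization $h(\mu)=1$ then leaves a compact set of weights. Restricting $V$ to the grid of Lemma 3.2 changes $\Delta(\mu)$ by at most $|\mu|\,\omega(\sigma/N)$.

For fixed $V$, one may take $|\mathcal U_{\ell j}|\le|\mathcal S|^{j+1}$. To see this, view each nested family as a tree of posteriors of $S$. Reweighting the children of a node, while preserving their subtrees and the posterior at that node, is a linear program with $|\mathcal S|$ equality constraints. It has an optimum with at most $|\mathcal S|$ nonzero weights.

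## VII. Conclusions

We have characterized the sources and side information for which separation is optimal over every MAC or compound MAC, and have found the exact worst-case loss for all others. The side information need not make the sources conditionally independent. It must be less noisy than some variable that does, at each stage of successive decoding.

Our results do not give the optimal rate of an individual channel when the criterion fails. The channels attaining the worst-case ratio have growing alphabets and small rates. At a prescribed rate we have proved that separation fails, but have not determined the largest loss. We also do not know whether the variable in (10) can always be chosen finite.

## Appendix A. Proofs of Lemmas 3.2 and 3.3

*Proof of Lemma 3.2.* Two pmfs at total variation distance $\delta$ can be written as $(1-\delta)\pi_0+\delta\pi_1$ and $(1-\delta)\pi_0+\delta\pi_2$. Conditioning on the mixture label shows that

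$$
0\le F_{U,A}\big((1-\delta)\pi_0+\delta\pi_i\big)-(1-\delta)F_{U,A}(\pi_0)-\delta F_{U,A}(\pi_i)\le h_b(\delta).
$$

Since $0\le F_{U,A}\le\log|\mathcal S|$, the values of $F_{U,A}$ at the two pmfs differ by at most $\omega(\delta)$.

Now round each marginal of $\pi_V$ as follows. Multiply its cumulative sums by $N$, add one uniform variable on $[0,1)$ to all of them, round down, and divide by $N$. This produces a pmf on the grid whose mean is the original marginal. Each entry moves by at most $1/N$.

Use independent roundings for the $K$ marginals. Their product has conditional mean $\pi_V$ and is within total variation distance $\sigma/N$ of it. Its law defines $V'\in\mathcal V$, and (1) gives the claim. ∎

*Proof of Lemma 3.3.* For a pmf $\pi$ with $K$ components, put $\psi(\pi)=\sum_kH(\pi_k)-H(\pi)$. This is the least divergence of $\pi$ from a product pmf. It is continuous, vanishes exactly on product pmfs, and does not increase when a function is applied to each component.

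The divergence of the law of $\hat S^r$ from that of $\tilde S^r$ is $-\log\Pr\{\tilde S^r\in\mathcal T_r\}$. So the law of $\hat S^r$ has $\psi\le\log r$.

Let $t=\lceil\sqrt r\rceil$, and draw positions $I_1,\dots,I_t$ uniformly from $[r]$, independently of each other and of everything else. Define

$$J_u=\big(I_1,\dots,I_{u-1},\hat S(I_1),\dots,\hat S(I_{u-1})\big),$$

and let $\pi^{(u)}$ be the conditional pmf of $\hat S(I_u)$ given $(J_u,I_u)$. The chain rule, and the fact that conditioning reduces entropy, give

$$
\begin{aligned}
\sum_{u=1}^t\mathbb E\,\psi(\pi^{(u)})
&\le\sum_kH\big(\hat S_k(I_1),\dots,\hat S_k(I_t)\,\big|\,I_1,\dots,I_t\big)\\
&\qquad-H\big(\hat S(I_1),\dots,\hat S(I_t)\,\big|\,I_1,\dots,I_t\big)\\
&\le\log r.
\end{aligned}
$$

Choose $u$ with $\mathbb E\,\psi(\pi^{(u)})\le(\log r)/\sqrt r$. The mean of $\pi^{(u)}$ is the expected type of $\hat S^r$, which tends to $P_S$. Therefore every weak limit point of the laws of $\pi^{(u)}$ belongs to $\mathcal V$.

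For each test variable $U$ and set $A$,

$$
\begin{aligned}
I(\hat S^r;U^r|\hat S_A^r)&\le t\log|\mathcal S|+I(\hat S^r;U^r|\hat S_A^r,J_u)\\
&\le t\log|\mathcal S|+\sum_{i=1}^rI(\hat S(i);U(i)|\hat S_A(i),J_u)\\
&=t\log|\mathcal S|+r\,\mathbb E\,F_{U,A}(\pi^{(u)}).
\end{aligned}
$$

The first inequality holds because the positions are independent of $(\hat S^r,U^r)$. The second holds because $U^r$ is generated memorylessly.

The same $\pi^{(u)}$ serves all the pairs $(U_j,A_j)$. Take the weighted sum, and pass to a weakly convergent subsequence along which the upper limit is attained. Continuity of the functions $F_{U_j,A_j}$ and (1) finish the proof. ∎

## Appendix B. Proof of Lemma 6.3

If (4) holds, then $h(\mu)\le bC_\Gamma(\mu)$ for every weight. This gives one inequality.

For the other, let $0<b<b_s$. For a product input $p$, let $I(p)$ be the vector with entries $I_{\ell,A}(p)=I(X;Y_\ell|X_A)$. Consider the vectors that are coordinatewise at most some point of $b\operatorname{conv}\{I(p)\}$. They form a closed convex set that does not contain $h=(h_{\ell,A})$. A separating hyperplane gives $\lambda\ge0$ with

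$$\langle\lambda,h\rangle>b\max_p\langle\lambda,I(p)\rangle.$$

For each $\ell$, the function

$$A\mapsto h_{\ell,A}=H(S|W_\ell)-H(S_A|W_\ell)$$

is supermodular. For product inputs, the function

$$A\mapsto I_{\ell,A}(p)=H(Y_\ell,X_A)-\sum_{k\in A}H(X_k)-H(Y_\ell|X)$$

is submodular.

Consider the $\lambda'\ge0$ that have the same total mass as $\lambda$ and satisfy $\langle\lambda',h\rangle\ge\langle\lambda,h\rangle$ and $\langle\lambda',I(p)\rangle\le\langle\lambda,I(p)\rangle$ for all $p$. In this nonempty compact set, choose $\lambda'$ to maximize $\sum_{\ell,A}\lambda'_{\ell,A}|A|^2$.

Suppose that two incomparable sets $A,B$ had positive mass for the same $\ell$. Moving equal mass from them to $A\cap B$ and $A\cup B$ would preserve the constraints and increase the objective. So the support of $\lambda'$ is a chain for each $\ell$.

Discard the set $[K]$, on which $h$ and $I(p)$ vanish, and complete the chains with zero weights. The result is a weight $\mu$ with $h(\mu)>bC_\Gamma(\mu)$. ∎

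## Appendix C. The Examples of Remark 5.1

*The conditional inequality is needed.* Let $V_0$ be a fair sign. Obtain $S_1,S_2\in\{\pm1\}$ by flipping it independently with probability $1/4$. For $T=(S_1+S_2)/2$ we have $\mathbb E[V_0|S]=4T/5$. Let $W\in\{0,1\}$ satisfy $\Pr\{W=1|S\}=c(1+T)$, where $c=21/50$.

By symmetry, $\mathbb E[S_1-S_2|W]=0$ and $\mathbb E[S_1S_2|W]=1/4$. Suppose $V\in\mathcal V$ and $W\succeq_\emptyset V$. Then (3) forces the two means $\mathbb E[S_k|V]$ to be equal and to have product $1/4$. They therefore equal $\pm1/2$ with equal probabilities. So $V_0$ is the only candidate.

Suppose $T$ has mean $t\in[-1,1]$ under $P'$. In nats, $D(P'_W\|P_W)-D(P'_{V_0}\|P_{V_0})$ equals

$$
\xi(t)=d\big(c(1+t)\,\big\|\,c\big)-d\big(\tfrac12+\tfrac25t\,\big\|\,\tfrac12\big),
$$

where $d(\cdot\|\cdot)$ is the binary divergence. We have $\xi(0)=\xi'(0)=0$, and

$$
\xi''(t)=\frac1{(1+t)(29/21-t)}-\frac1{25/16-t^2},
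$$

which has the sign of $61-128t$. Thus $\xi$ is convex up to $61/128$ and concave afterwards. Also

$$\xi(1)=0.84\ln2-0.16\ln3.625-0.9\ln1.8-0.1\ln0.2>0.008.$$

Hence $\xi\ge0$ on $[-1,1]$, and $W\succeq_\emptyset V_0$.

Given $S_2=1$, however, the mean of $T$ is $5/8$. The corresponding difference of divergences in (2) vanishes to first order at $t=5/8$, and its second derivative there is $\xi''(5/8)<0$. So $W\succeq_{\{2\}}V_0$ fails. By Theorem 5.1, separation fails on some MAC.

*The alphabet of $V$ is not bounded by the source alphabets.* Let $W$ take finitely many values in $(0,1)$. Given $W$, let $S_1,S_2$ be independent Bernoulli$(W)$ variables. Then (5) holds with $V$ a copy of $W$.

Suppose $V\in\mathcal V$ and $W\succeq_\emptyset V$. Applying (3) to $S_1-S_2$ gives $\mathbb E[S_1|V]=\mathbb E[S_2|V]$. Call this variable $a$. It has the same first two moments as $W$.

For $x>0$, apply (3) to $S_1+x$ and to $(S_1+x)(S_2+x)$. This gives

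$$
\zeta_i(x):=\mathbb E\,(W+x)^i\ln(W+x)-\mathbb E\,(a+x)^i\ln(a+x)\ge0,\qquad i=1,2.
$$

Equality of the first moments gives $\zeta_2'=2\zeta_1\ge0$. Equality of the first two moments and Taylor's theorem give $\zeta_2(x)\to0$ as $x\to\infty$. Thus $\zeta_2$ is nonnegative, nondecreasing and tends to zero, so $\zeta_2\equiv0$ and $\zeta_1\equiv0$.

Differentiating $\zeta_1$ twice gives $\mathbb E(W+x)^{-1}=\mathbb E(a+x)^{-1}$ for all $x>0$. All moments of $a$ and $W$ therefore agree, and $a$ has the law of $W$. So $V$ takes at least as many values as $W$, although the sources are binary.
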